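\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\def\RR{{\mathbb{R}}}
\def\ZZ{{\mathbb{Z}}}
\newcommand{\one}{{\bf 1}}
\newcommand{\dist}{\mathop{\rm dist}}
\newcommand{\diag}{\mathop{\rm diag}}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title{Optimal iteration bounds for finding Hall blockers\\ by matrix scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Sinkhorn algorithm normalizes the rows and the columns of a nonnegative matrix in turn.
Hayashi, Hirai, and Sakabe applied it to the $0,1$-matrix of a bipartite graph with $n+n$ vertices and no perfect matching.
They showed that sorting the rows reveals one Hall blocker after $O(n^2\log n)$ iterations, and all extreme Hall blockers, including one of maximum violation, after $O(n^6\log n)$ iterations.

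In this paper, we determine the worst-case number of iterations of these sorting procedures up to a constant factor.
It is $\Theta(n^3)$ for all extreme Hall blockers.
It is $\Theta(n^2)$ for one Hall blocker, for a Hall blocker of maximum violation, and for the perfect matching test of Linial, Samorodnitsky, and Wigderson.
If the nonzero entries lie in $[1,K]$, each order is multiplied by $1+\log K$.
We also prove that, for every such matrix, scalable or not, each row marginal after $k$ iterations is within a factor $\exp(O(n(1+\log K)/k))$ of its limit.
The upper bounds rest on a maximum principle for sums over subsets of rows, combined with the integrality of the column marginals.
\end{abstract}

\section{Introduction}
Given an $n\times n$ nonnegative matrix $A$, the {\em Sinkhorn algorithm}~\cite{Sinkhorn64} divides each row by its sum, then divides each column by its sum, and repeats.
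Let $G$ be the bipartite graph formed by the nonzero entries of $A$, and let $p$ be the vector of row sums after a column normalization.
Then $p$ tends to the all-one vector $\one$ exactly when $G$ has a perfect matching~\cite{SK67}.
Linial, Samorodnitsky, and Wigderson~\cite{LSW} turned this into a finite test:
for a $0,1$-matrix, it suffices to run $O(n^2\log n)$ iterations and check whether $\|p-\one\|_2^2<1/n$.

When there is no perfect matching, Hall's theorem provides a {\em Hall blocker}, that is, a set $X$ of rows whose neighborhood $\Gamma(X)$ is smaller than $X$.
Hayashi, Hirai, and Sakabe~\cite{HHS} showed that Hall blockers can be read off from the iterates by sorting.
Using a rounding procedure of Franks, Soma, and Goemans~\cite{FGS}, they obtained one Hall blocker from the scaling vectors after $O(n^2\log n)$ iterations.
They also proved that sorting $p$ after $O(n^6\log n)$ iterations gives all {\em extreme} Hall blockers.
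These are the nontrivial sets that uniquely maximize $\rho|X|-|\Gamma(X)|$ for some $\rho>0$, and one of them maximizes the {\em violation} $|X|-|\Gamma(X)|$.
The authors of~\cite{HHS} expected that a finer analysis would close the gap between their two bounds.

The convergence theory has advanced since then.
For approximately scalable matrices, Wang proved that the $\ell_1$-error of the marginals after $k$ iterations is $O(k^{-1}\log k)$~\cite{Wang1}, and later $O(1/k)$~\cite{Wang2}, with constants depending on the instance.
He extended convergence estimates to nonscalable matrices in~\cite{Wang3}.
For exactly scalable matrices, K.~He~\cite{He} gave a global bound in terms of the spectral gap of the limit, together with lower bounds for reaching a prescribed accuracy.
Gradient methods for the nonscalable case are analyzed in~\cite{HS,Sakabe}.
We are not aware of a stated improvement of the three iteration bounds above, or of matching lower bounds for them.

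In this paper, we find the optimal order of all three.
Let $K$ be the ratio of the largest to the smallest nonzero entry of $A$, and let
\[
\Lambda:=2+\log K .
\]
Thus $\Lambda=2$ for $0,1$-matrices.

The first result (Theorem~\ref{thm:rate}) is an entrywise convergence rate.
The row marginal $p^k$ after $k$ iterations and its limit $p^*$ satisfy
\begin{equation}\label{eqn:intro}
\max_i\left|\log\frac{p_i^k}{p_i^*}\right|\le \frac{Cn\Lambda}{k}\qquad(k\ge1),
\end{equation}
where $C$ is an absolute constant. No scalability is assumed.

The second result (Theorem~\ref{thm:main} and Corollary~\ref{cor:test}) is that $O(n^3\Lambda)$ iterations identify all extreme Hall blockers, and that $O(n^2\Lambda)$ iterations identify a Hall blocker of maximum violation and suffice for the perfect matching test.
The third result (Theorem~\ref{thm:lower}) gives matching lower bounds for all large $n$ and all $K\ge1$.
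For $0,1$-matrices the outcome is as follows.
\begin{center}
\begin{tabular}{l|l|l}
task & earlier bound & this paper\\ \hline
perfect matching test & $O(n^2\log n)$ \cite{LSW} & $\Theta(n^2)$\\
one Hall blocker & $O(n^2\log n)$ \cite{HHS} & $\Theta(n^2)$\\
Hall blocker of maximum violation & $O(n^6\log n)$ \cite{HHS} & $\Theta(n^2)$\\
all extreme Hall blockers & $O(n^6\log n)$ \cite{HHS} & $\Theta(n^3)$
\end{tabular}
\end{center}
So the gap in~\cite{HHS} closes for maximum violation, while a factor $n$ remains for the whole family of extreme Hall blockers.
The lower bounds concern the above test and the two sorting procedures.
They cannot hold for arbitrary postprocessing, which could simply solve a flow problem on $G$.

The analysis follows the vector $k\log p^k+\log x^k$, where $x^k$ is the row-scaling vector.
It is a discrete analogue of $u-t\,\partial_tu$, and our bound on it is in the spirit of the estimates of B\'enilan and Crandall~\cite{BC} and Li and Yau~\cite{LY} for evolution equations.
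We use the known fact that one iteration multiplies the marginal by a stochastic matrix; see Brossard and Leuridan~\cite{BL}.
We bound the sum of any $s$ coordinates by a concave function of $s$.
Invariants on subset sums of this kind appear in stability proofs for load balancing in adversarial networks~\cite{AKK,ABBS}.
This argument loses a logarithmic factor, caused by sets of rows that interact only weakly with the other rows.
The total marginal of such a set is close to an integer, and this arithmetic constraint lets us remove the loss.

\paragraph{Organization.}
Section~\ref{sec:scaling} collects the facts on the iteration that we need.
Section~\ref{sec:analysis} proves~(\ref{eqn:intro}).
Section~\ref{sec:finding} derives the iteration bounds, and Section~\ref{sec:lower} shows that they are optimal.

\paragraph{Notation.}
We write $[n]:=\{1,\dots,n\}$ and $t_+:=\max(t,0)$.
For $v\in\RR^n$ and $S\subseteq[n]$, we write $v(S):=\sum_{i\in S}v_i$, and $\one_S$ is the indicator vector of $S$.
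Logarithms are natural.
Logarithms of vectors and inequalities between vectors are taken entrywise.
A superscript on a vector, a matrix, or one of their entries is an iteration count.
All constants $C,C_0,C_1,\dots$, and those hidden in $O$, $\Omega$, $\Theta$, are absolute.

\section{Matrix scaling}\label{sec:scaling}
Let $A$ be an $n\times n$ nonnegative matrix without zero rows or columns.
After multiplying $A$ by a scalar, we assume that its nonzero entries lie in $[1,K]$.
A pair $ij$ is an edge of $G$ if $A_{ij}>0$, and $\Gamma(X)$ is the set of columns adjacent to a row in $X$.

\paragraph{Sinkhorn algorithm.}
Starting from a positive vector $x^0$, define for $k\ge0$
\begin{align*}
y_j^k&:=1\Big/\sum_iA_{ij}x_i^k,& N^k&:=(x_i^kA_{ij}y_j^k),& p^k&:=N^k\one,\\
x_i^{k+1}&:=1\Big/\sum_jA_{ij}y_j^k,& M^k&:=(x_i^{k+1}A_{ij}y_j^k),& q^k&:=(M^k)^\top\one .
\end{align*}
The columns of $N^k$ and the rows of $M^k$ sum to $1$. Put $\xi^k:=\log x^k$. Then
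\begin{equation}\label{eqn:update}
\xi^{k+1}=\xi^k-\log p^k,\qquad \log y^{k+1}=\log y^k-\log q^k .
\end{equation}
Since the entries of $N^k$ and $M^k$ are at most $1$, every edge $ij$ satisfies
\begin{equation}\label{eqn:edge}
\xi_i^k+\log y_j^k\le0,\qquad \xi_i^{k+1}+\log y_j^k\le0 .
\end{equation}
Since $p_i^{k+1}=\sum_jM^k_{ij}/q_j^k$, we also have
\begin{equation}\label{eqn:pq}
p_i^{k+1}\le\max_{j\in\Gamma(\{i\})}1/q_j^k .
\end{equation}
The usual initial vector is $x^0=\one$. To cover a general one, put
\[
B:=n\Lambda+\|\xi^0\|_\infty .
\]
The {\em transposed process} is the algorithm for $A^\top$ started from $y^0$.
In it, $y^k$ and $q^k$ play the roles of $x^k$ and $p^k$.
As $\|\log y^0\|_\infty\le\|\xi^0\|_\infty+\log(nK)$, its value of $B$ is at most twice the original one.

\subsection{The limit of the marginals}
Call $X\subseteq[n]$ {\em extreme} if it is the unique maximizer of $\rho|X|-|\Gamma(X)|$ for some $\rho>0$.
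The extreme sets other than $\emptyset$ and $[n]$ are the extreme Hall blockers of~\cite{HHS}.
We use the following result. The convergence is from Gietl and Reffel~\cite{GR}, and the formula refines a result of Aas~\cite{Aas}.

\begin{Thm}[{\cite[Sections 2.2 and 3]{HHS}}]\label{thm:limit}
The extreme sets form a chain $[n]=X_0\supset X_1\supset\dots\supset X_\theta=\emptyset$.
The limit $p^*:=\lim_kp^k$ exists, and
\[
p_i^*=\frac{|\Gamma(X_{\kappa-1})\setminus\Gamma(X_\kappa)|}{|X_{\kappa-1}\setminus X_\kappa|}\qquad(i\in X_{\kappa-1}\setminus X_\kappa).
\]
These values are positive and strictly decreasing in $\kappa$.
\end{Thm}
This covers every $x^0$, since one may replace $A$ by $\diag(x^0)A$.
For $\rho>0$, let $X_{<\rho}:=\{i\mid p_i^*<\rho\}$ and $X_{\le\rho}:=\{i\mid p_i^*\le\rho\}$.
We have $p^*(X)\le|\Gamma(X)|$ for all $X$, with equality for each $X_\kappa$. Hence
\[
\rho|X|-|\Gamma(X)|\le\sum_{i\in X}(\rho-p_i^*)\le\sum_{i}(\rho-p_i^*)_+ ,
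\]
and $X_{<\rho}$ and $X_{\le\rho}$ are the smallest and the largest maximizer of $\rho|X|-|\Gamma(X)|$.

\subsection{Matrix scaling as averaging}
The two lemmas below hold, with the same proofs, for rectangular matrices. Define
\[
P_k:=M^k\diag(q^k)^{-1}(M^k)^\top,\qquad F_k(S):=\sum_{i\in S,\ i'\notin S}(P_k)_{ii'} .
\]
\begin{Lem}\label{lem:P}
\begin{itemize}
\item[(1)] $P_k$ is symmetric, positive semidefinite, and doubly stochastic, and $p^{k+1}=P_kp^k$.
\item[(2)] $(P_k)_{ii'}\le K\exp(-|\xi_i^{k+1}-\xi_{i'}^{k+1}|)$.
\item[(3)] If $q_j^k\ge\gamma>0$ for all $j\in\Gamma(S)$, then $F_k(S)\ge(\gamma/2)\dist(p^{k+1}(S),\ZZ)$.
\end{itemize}
\end{Lem}
\begin{proof}
(1). We have $P_k=M^k(N^{k+1})^\top=N^{k+1}(M^k)^\top$.
The first expression gives $P_k\one=\one$.
The second gives $P_kp^k=p^{k+1}$, because $(M^k)^\top p^k=(N^k)^\top\one=\one$.
The rest is clear from the definition.

(2). If $ij$ is an edge, then $N^{k+1}_{i'j}\le N^{k+1}_{i'j}/N^{k+1}_{ij}\le Kx_{i'}^{k+1}/x_i^{k+1}$.
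Average over $j$ with the weights $M^k_{ij}$, and use the symmetry of $P_k$.

(3). Put $\pi_j:=\sum_{i\in S}N_{ij}^{k+1}\in[0,1]$.
Then $F_k(S)=\sum_jq_j^k\pi_j(1-\pi_j)$ and $p^{k+1}(S)=\sum_j\pi_j$.
Now use $\pi_j(1-\pi_j)\ge\dist(\pi_j,\ZZ)/2$ and the subadditivity of $\dist(\cdot,\ZZ)$.
\end{proof}
By (1) and the concavity of the logarithm,
\begin{equation}\label{eqn:Jensen}
\log p^{k+1}\ge P_k\log p^k .
\end{equation}

\begin{Lem}\label{lem:monotone}
\begin{itemize}
\item[(1)] $\max_ip_i^k$ is nonincreasing in $k$. So is $\sum_if(p_i^k)$ for every convex function $f$.
\item[(2)] Let $x^0=\one$ and $\gamma>0$, and let $k_1,k_2$ be positive integers with $k_2\ge2k_1$.
If $\min_ix_i^k<\gamma^k$ for $k_1\le k\le k_2$, then the same holds for $1\le k\le k_2$.
\end{itemize}
\end{Lem}
\begin{proof}
(1) follows from Lemma~\ref{lem:P}~(1).
For (2), the map $x^k\mapsto x^{k+1}$ is order-preserving and homogeneous of degree one.
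Hence $x^k\ge\gamma^k\one$ implies $x^{sk}\ge\gamma^{sk}\one$ for all integers $s\ge1$.
Every $k\in[k_2]$ has a multiple between $k_1$ and $k_2$.
\end{proof}

\section{Convergence analysis of the marginals}\label{sec:analysis}
The goal of this section is the following theorem.
\begin{Thm}\label{thm:rate}
There is a constant $C$ such that $\|\log p^k-\log p^*\|_\infty\le CB/k$ for all $k\ge1$.
\end{Thm}
We first prove a maximum principle, and then apply it three times.

\subsection{A maximum principle}
Fix $k$ and $S\subseteq[n]$, and put $s:=|S|$ and $z:=P_k\one_S\in[0,1]^n$.
Consider the random set $T:=\{i\mid z_i>U\}$, where $U$ is uniform on $[0,1]$.
Then ${\rm E}\,\one_T=z$ and ${\rm E}\,|T|=s$.
The variance of $|T|$ is
\[
V_k(S):=\sum_{i,i'}c_{ii'},\qquad c_{ii'}:=\min(z_i,z_{i'})-z_iz_{i'} .
\]
The eigenvalues of $P_k$ lie in $[0,1]$, so
\begin{equation}\label{eqn:F}
F_k(S)=s-\one_S^\top P_k\one_S\le s-\|P_k\one_S\|_2^2=\sum_iz_i(1-z_i).
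\end{equation}
Since $c_{ii'}\ge z_i(1-z_i)z_{i'}(1-z_{i'})\ge0$, it follows that
\begin{equation}\label{eqn:V}
F_k(S)^2\le V_k(S).
\end{equation}

\begin{Lem}\label{lem:max}
Let $W^{k_0},\dots,W^\ell\in\RR^n$, and let $\lambda_1,\dots,\lambda_n$ and $\epsilon_{k_0},\dots,\epsilon_{\ell-1}$ be nonnegative.
Suppose that for $k_0\le k<\ell$ and every nonempty $S\subseteq\{i\mid W_i^{k+1}>0\}$,
\begin{equation}\label{eqn:hyp}
W^{k+1}(S)\le(P_kW^k)(S)+6V_k(S)+\lambda_{|S|}F_k(S)+\epsilon_k|S| .
\end{equation}
Then $\max_iW_i^\ell\le(\max_iW_i^{k_0})_++12n+2\sum_s\lambda_s+\sum_k\epsilon_k$.
\end{Lem}
\begin{proof}
Put
\[
g(s):=6s(2n-s)+2\sum_{t=1}^n\lambda_t\min(s,t),\qquad e_k:=(\max_iW_i^{k_0})_++\sum_{t=k_0}^{k-1}\epsilon_t .
\]
We show by induction on $k$ that
\begin{equation}\label{eqn:invariant}
W^k(S)\le e_k|S|+g(|S|)\qquad(S\subseteq[n]).
\end{equation}
The lemma is the case $|S|=1$, $k=\ell$, and the case $k=k_0$ is clear.

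Assume (\ref{eqn:invariant}) for $k$.
Its right-hand side is nondecreasing in $|S|$.
So, for $k+1$, it suffices to treat a nonempty $S$ on which $W^{k+1}$ is positive.
With $s,z,T$ as above,
\[
(P_kW^k)(S)=z^\top W^k={\rm E}\,W^k(T)\le e_ks+{\rm E}\,g(|T|).
\]
We have ${\rm E}\,[|T|(2n-|T|)]=s(2n-s)-V_k(S)$, and ${\rm E}\min(|T|,t)\le\min(s,t)$ for each $t$.
For $t=s$ we need more.
Let $S'$ index $s$ largest entries of $z$, so that ${\rm E}\min(|T|,s)=z(S')$.
Both $\sum_{i\in S'}(1-z_i)$ and $\sum_{i\notin S'}z_i$ equal $s-z(S')$.
Thus (\ref{eqn:F}) gives $F_k(S)\le2(s-z(S'))$. Altogether,
\[
{\rm E}\,g(|T|)\le g(s)-6V_k(S)-\lambda_sF_k(S).
\]
Combined with (\ref{eqn:hyp}), this proves (\ref{eqn:invariant}) for $k+1$.
\end{proof}

The first two applications use the following form.
\begin{Lem}\label{lem:flux}
Let $W^0,\dots,W^\ell,a^0,\dots,a^{\ell-1}\in\RR^n$, $\phi_1,\dots,\phi_n\in(0,1]$, and $\epsilon_0,\dots,\epsilon_{\ell-1}\ge0$.
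Suppose that for $0\le k<\ell$:
\begin{itemize}
\item[(a)] $W^{k+1}\le P_k(W^k+a^k)-a^k$, and $|a_i^k-a_{i'}^k|\le2|\xi_i^{k+1}-\xi_{i'}^{k+1}|$ for all $i,i'$;
\item[(b)] every nonempty $S\subseteq\{i\mid W_i^{k+1}>0\}$ satisfies $\phi_{|S|}\le F_k(S)$ or $\phi_{|S|}\le\epsilon_k|S|$.
\end{itemize}
Then $\max_iW_i^\ell\le(\max_iW_i^0)_++6n\Lambda+4\sum_s\log(1/\phi_s)+\sum_k\epsilon_k$.
\end{Lem}
\begin{proof}
We verify (\ref{eqn:hyp}) with $\lambda_s:=2\log(K/\phi_s)$.
Fix $k$ and $S$ as in (b), put $s:=|S|$, and write $P,a,F,V$ for $P_k,a^k,F_k(S),V_k(S)$.
By (a), it suffices to show
\begin{equation}\label{eqn:flux}
(Pa-a)(S)\le6V+\lambda_sF+\epsilon_ks .
\end{equation}
By symmetry and Lemma~\ref{lem:P}~(2),
\[
(Pa-a)(S)=\sum_{i\in S,\,i'\notin S}P_{ii'}(a_{i'}-a_i)\le2\sum_{i\in S,\,i'\notin S}P_{ii'}\log\frac K{P_{ii'}},
\]
where zero terms are omitted. We may assume $F>0$.

The array $(P_{ii'})_{i\in S,i'\notin S}$ has row sums $1-z_i$, column sums $z_{i'}$, and total $F$.
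Give the elements of $S$ ranks $r(i)=1,2,\dots$ in decreasing order of $1-z_i$.
Give those outside $S$ ranks $r(i')=1,2,\dots$ in decreasing order of $z_{i'}$.
The numbers $F2^{-r(i)-r(i')}$ sum to at most $F$. So Gibbs' inequality yields
\[
\sum_{i\in S,\,i'\notin S}P_{ii'}\log\frac1{P_{ii'}}\le F\log\frac1F+(\log2)\Big(\sum_{i\in S}r(i)(1-z_i)+\sum_{i\notin S}r(i)z_{i}\Big).
\]
Moreover,
\begin{align*}
\sum_{i\in S}r(i)(1-z_i)&\le\sum_{i,i'\in S}\min(1-z_i,1-z_{i'})=\sum_{i,i'\in S}c_{ii'}+F^2,\\
\sum_{i\notin S}r(i)z_i&\le\sum_{i,i'\notin S}\min(z_i,z_{i'})=\sum_{i,i'\notin S}c_{ii'}+F^2 .
\end{align*}
By (\ref{eqn:V}), these add up to at most $V+2F^2\le3V$. Therefore
\[
(Pa-a)(S)\le6V+2F\log(K/F)=6V+\lambda_sF+2F\log(\phi_s/F).
\]
The last term is always at most $2\phi_s/e\le\phi_s$, and it is nonpositive if $\phi_s\le F$.
Hence (b) implies (\ref{eqn:flux}).
Lemma~\ref{lem:max} now applies, and $12n+4n\log K\le6n\Lambda$.
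\end{proof}

\subsection{Marginals and scaling vectors}
For $k\ge1$, put $\bar p_i^k:=\exp(-\xi_i^k/k)$.
If $x^0=\one$, this is the geometric mean of $p_i^0,\dots,p_i^{k-1}$.
The next proposition says that $p^k$ is close to $\bar p^k$. Let
\[
R_k:=18B+4n\log(1+k/n^2).
\]
\begin{Prop}\label{prop:LY}
For every row $i$, we have
\begin{align}
|k\log p_i^k+\xi_i^k|&\le R_k&&(k\ge0),\label{eqn:LY}\\
-k\log q_j^{k-1}+\xi_i^k&\le R_k&&(k\ge1,\ j\in\Gamma(\{i\})).\label{eqn:LYq}
\end{align}
\end{Prop}
\begin{proof}
Put $W^k:=-k\log p^k-\xi^k$.
By (\ref{eqn:update}), $W^k+\xi^{k+1}=-(k+1)\log p^k$.
So (\ref{eqn:Jensen}) gives condition (a) of Lemma~\ref{lem:flux} with $a^k:=\xi^{k+1}$.
Fix $\ell$. Condition (b) holds for $\epsilon_k:=n/(\ell+n^2)$ and $\phi_s:=sn/(\ell+n^2)$.
Here $\sum_{k<\ell}\epsilon_k\le n$, and $\sum_s\log(1/\phi_s)\le n+n\log(1+\ell/n^2)$ because $\sum_s\log(n/s)\le n$.
Using $5n\le3n\Lambda$, we obtain
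\begin{equation}\label{eqn:oneside}
-\ell\log p_i^\ell-\xi_i^\ell\le9B+4n\log(1+\ell/n^2).
\end{equation}
This is one half of (\ref{eqn:LY}).

Now let $k\ge1$ and let $ij$ be an edge.
By (\ref{eqn:edge}), (\ref{eqn:update}), and (\ref{eqn:oneside}) for the transposed process,
\[
-k\log q_j^{k-1}+\xi_i^k\le-k\log q_j^{k-1}-\log y_j^k=-(k-1)\log q_j^{k-1}-\log y_j^{k-1}\le R_k .
\]
This is (\ref{eqn:LYq}). With (\ref{eqn:pq}) it gives the other half of (\ref{eqn:LY}), which is trivial for $k=0$.
\end{proof}

\subsection{Comparison with generic thresholds}
The logarithmic term in $R_k$ pays for sets $S$ with small $F_k(S)$.
By Lemma~\ref{lem:P}~(3), this payment is unnecessary if the marginals on $S$ are close to a number $\tau$ such that $\tau|S|$ is far from an integer.
Call $\tau\in[1/(4n),4n]$ {\em generic} if
\[
|s\tau-m|\ge\frac{\min(1,\tau)}{4n}\qquad\mbox{for all }(s,m)\in\{0,\dots,n\}^2\setminus\{(0,0)\}.
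\]
If $\tau$ is generic, so is $1/\tau$.

\begin{Lem}\label{lem:generic}
Let $\tau$ be generic, and put $\delta_s:=\min\{1,\min_{m\in\{0,\dots,n\}}|s-m/\tau|\}$ for $s\in[n]$.
Then $\sum_s\log(1/\delta_s)\le14n$.
\end{Lem}
\begin{proof}
For $0<t\le1$, let $\nu(t)$ be the number of $s\in[n]$ with $\delta_s<t$.
The numbers $s-m/\tau$ for $(s,m)\in\{0,\dots,n\}^2$ include $0$, and any two of them differ by at least $1/(4n\max(1,\tau))$.
Hence $\nu(t)\le8nt\max(1,\tau)$.
Also $\nu(t)\le\min(n,n/\tau+1)\le5n/\max(1,\tau)$.
Multiplying the two bounds gives $\nu(t)\le7n\sqrt t$.
Thus $\sum_s\log(1/\delta_s)=\int_0^1\nu(t)\,dt/t\le14n$.
\end{proof}

\begin{Prop}\label{prop:threshold}
There is a constant $C_0\ge10$ such that, for every generic $\tau$ and $k\ge1$,
\begin{align*}
p_i^*>\tau\ &\Longrightarrow\ \min(p_i^k,\bar p_i^k)\ge\tau e^{-C_0B/k},\\
p_i^*<\tau\ &\Longrightarrow\ \max(p_i^k,\bar p_i^k)\le\tau e^{C_0B/k}.
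\end{align*}
\end{Prop}
\begin{proof}
Put $h_i^k:=\log(\tau/p_i^k)$ and $u_i^k:=\xi_i^k+k\log\tau$.
By (\ref{eqn:update}), (\ref{eqn:Jensen}), and (\ref{eqn:LY}),
\begin{equation}\label{eqn:hu}
u^{k+1}=u^k+h^k,\qquad h^{k+1}\le P_kh^k,\qquad|kh_i^k-u_i^k|\le R_k .
\end{equation}
We apply Lemma~\ref{lem:flux} to
\[
W^k:=kh^k-u^k-\psi^k,\qquad\psi_i^k:=(|u_i^k|-2R_k)_+ .
\]
The penalty $\psi^k$ ensures that $W_i^k$ is positive only when $p_i^k$ is close to $\tau$.

{\em Condition (a).}
We first claim that $\psi^k\le\psi^{k+1}$.
Suppose $\psi_i^k>0$. Then $k\ge1$, since $\psi^0=0$.
By (\ref{eqn:hu}), $h_i^k$ has the sign of $u_i^k$, and $|h_i^k|\ge R_k/k$. Therefore
\[
|u_i^{k+1}|-|u_i^k|\ge R_k/k\ge8n/k\ge2(R_{k+1}-R_k),
\]
which proves the claim.
Put $a^k:=u^{k+1}+\psi^{k+1}$.
Then $a_i^k$ is a $2$-Lipschitz function of $\xi_i^{k+1}$, the same function for all $i$.
The claim gives $(k+1)h^k\le W^k+a^k$. Hence
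\[
W^{k+1}=(k+1)h^{k+1}-a^k\le P_k(W^k+a^k)-a^k .
\]

{\em Condition (b).}
With $\delta_s$ from Lemma~\ref{lem:generic}, put
\[
\Delta_k:=\frac{4R_{k+1}}{k+1},\qquad\phi_s:=\frac{s\delta_s^2}{8n},\qquad\epsilon_k:=\frac1n\min\{1,(4n\Delta_k)^2\}.
\]
Let $W^{k+1}$ be positive on $S$, and let $s:=|S|\ge1$.
If $\delta_s<4n\Delta_k$, then $\phi_s\le\epsilon_ks$.
So assume $4n\Delta_k\le\delta_s$; in particular, $\Delta_k\le1/4$.
For $i\in S$, (\ref{eqn:hu}) gives successively $\psi_i^{k+1}<R_{k+1}$, $|u_i^{k+1}|<3R_{k+1}$, and $|h_i^{k+1}|\le\Delta_k$. Thus
\[
|p^{k+1}(S)/\tau-s|\le2n\Delta_k\le\delta_s/2 .
\]
Since $0\le p^{k+1}(S)\le n$, it follows that $\dist(p^{k+1}(S),\ZZ)\ge\tau\delta_s/2$.
For an edge $ij$ with $i\in S$, (\ref{eqn:LYq}) gives
\[
q_j^k\ge\frac1\tau\exp\frac{u_i^{k+1}-R_{k+1}}{k+1}\ge\frac{e^{-\Delta_k}}\tau\ge\frac1{2\tau}.
\]
By Lemma~\ref{lem:P}~(3), $F_k(S)\ge\delta_s/8\ge\phi_s$.

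{\em The resulting bound.}
We have $W^0=-\xi^0$, and $\sum_s\log(1/\phi_s)=O(n)$ by Lemma~\ref{lem:generic}.
For $k\ge nB$, the inequalities $\log(1+t)\le4t^{1/4}$ and $n\le B$ give $R_k\le34B(k/(nB))^{1/4}$. Hence
\[
\sum_{k\ge0}\epsilon_k\le B+\frac{O(1)}n\sum_{k>nB}\Big(\frac{nB}k\Big)^{3/2}=O(B).
\]
Lemma~\ref{lem:flux} thus yields $W_i^k\le C_1B$ for all $i$ and $k$.
Let $k\ge1$.
If $u_i^k\ge-2R_k$, then $\psi_i^k\le(u_i^k)_+$.
Otherwise $h_i^k<0$ by (\ref{eqn:hu}).
In both cases,
\begin{equation}\label{eqn:L}
kh_i^k\le2(u_i^k+C_1B)_+ .
\end{equation}

{\em The opposite bound.}
Let $k\ge2$ and let $ij$ be an edge.
Apply (\ref{eqn:L}) to the transposed process, with threshold $1/\tau$, at time $k-1$.
Using (\ref{eqn:edge}) and $\log\tau\le\log(4n)\le B$, we get
\begin{align*}
(k-1)\log\frac1{\tau q_j^{k-1}}&\le2\big(\log y_j^{k-1}-(k-1)\log\tau+2C_1B\big)_+\\
&\le2\big((2C_1+1)B-u_i^k\big)_+ .
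\end{align*}
By (\ref{eqn:pq}), the same bound holds for $-(k-1)h_i^k$.
For $k=1$, (\ref{eqn:hu}) gives $-h_i^1\le20B-u_i^1$.
Therefore, for some constant $C_2\ge20$,
\begin{equation}\label{eqn:both}
-4(C_2B-u_i^k)_+\le kh_i^k\le4(C_2B+u_i^k)_+\qquad(k\ge1).
\end{equation}

{\em Conclusion.}
Suppose $u_i^k\ge C_2B$ for some $k\ge1$.
Then $h_i^k\ge0$ by (\ref{eqn:both}), so $u_i^{k+1}\ge C_2B$.
By induction, $h_i^t\ge0$ for all $t\ge k$, and thus $p_i^*\le\tau$.
Consequently, if $p_i^*>\tau$, then $u_i^k<C_2B$ for all $k\ge1$, and $kh_i^k\le8C_2B$ by (\ref{eqn:both}).
Since $u_i^k=k\log(\tau/\bar p_i^k)$, this is the first implication with $C_0:=8C_2$.
The second follows from (\ref{eqn:both}) in the same way, with all signs reversed.
\end{proof}

There are generic numbers on both sides of every possible value of $p_i^*$. This gives the following separation.
\begin{Cor}\label{cor:separation}
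Let $\rho=b/d$ with coprime $b,d\in[n]$, and put $\omega:=1/(bn)$.
\begin{itemize}
\item[(1)] If $p_i^*=\rho$, then $|\log(p_i^k/\rho)|\le\omega/3+C_0B/k$ for all $k\ge1$.
\item[(2)] Let $k\ge100C_0B/\omega$, and let $v$ be $p^k$ or $\bar p^k$. Then
\[
\begin{array}{rcll}
v_i/\rho-1&\le&-0.7\,\omega&\quad\mbox{if }p_i^*<\rho,\\
|v_i/\rho-1|&\le&0.3\,\omega&\quad\mbox{if }p_i^*=\rho,\\
v_i/\rho-1&\ge&0.7\,\omega&\quad\mbox{if }p_i^*>\rho.
\end{array}
\]
\end{itemize}
\end{Cor}
\begin{proof}
For $\alpha\in\{\pm1/4,\pm3/4\}$, let $\tau:=\rho(1+\alpha\omega)=b/d+\alpha/(dn)$, which lies in $[1/(4n),4n]$.
Let $s\in[n]$ and $m\in\ZZ$.
If $sb=md$, then $s\ge d$ and $|s\tau-m|\ge|\alpha|/n$.
Otherwise $|s\tau-m|\ge(1-|\alpha|)/d$.
So $\tau$ is generic.

By Theorem~\ref{thm:limit}, $p_i^*\ne\rho$ implies $|p_i^*-\rho|\ge1/(dn)=\rho\omega$.
Apply Proposition~\ref{prop:threshold} with $\alpha=\pm1/4$ if $p_i^*=\rho$, with $\alpha=3/4$ if $p_i^*>\rho$, and with $\alpha=-3/4$ if $p_i^*<\rho$.
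For (1), use $|\log(1\pm\omega/4)|\le\omega/3$.
For (2), note that a factor $e^{\pm\omega/100}$ changes $1+\alpha\omega$ by less than $0.05\,\omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}
Fix a value $\rho=b/d$ of $p^*$ in lowest terms, and let $I:=\{i\mid p_i^*=\rho\}$.
Put $\omega:=1/(bn)$ and $k_0:=\lceil100C_0B/\omega\rceil$.
For $k\le k_0$ we have $\omega=O(B/k)$, so Corollary~\ref{cor:separation}~(1) gives the required bound on $I$.
For $k\ge k_0$, define
\[
Z_i^k:=k(p_i^k/\rho-1)\quad(i\in I),\qquad Z_i^k:=0\quad(i\notin I).
\]
We apply Lemma~\ref{lem:max} to $Z^k$ and to $-Z^k$.
By Lemma~\ref{lem:P}~(1), for $i\in I$,
\begin{equation}\label{eqn:Z}
Z_i^{k+1}=(P_kZ^k)_i+\Big(\frac{p_i^{k+1}}\rho-1\Big)+k\sum_{i'\notin I}(P_k)_{ii'}\Big(\frac{p_{i'}^k}\rho-1\Big).
\end{equation}

Consider the last term.
For $i\in I$ and $i'\notin I$, Corollary~\ref{cor:separation}~(2) for $\bar p^{k+1}$ gives $|\xi_i^{k+1}-\xi_{i'}^{k+1}|\ge k\omega/5$.
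Also $|p_{i'}^k/\rho-1|\le n^2$.
By Lemma~\ref{lem:P}~(2), the last term of (\ref{eqn:Z}) has absolute value at most $\epsilon_k:=kn^3Ke^{-k\omega/5}$.
Since $\sum_{k\ge1}ke^{-kt}\le t^{-2}$ for $t>0$, and $\omega\ge n^{-2}$,
\[
\sum_{k\ge k_0}\epsilon_k\le n^3Ke^{-k_0\omega/10}(10/\omega)^2\le100n^7Ke^{-100B}\le1 .
\]

Next consider the middle term, summed over $S\subseteq I$.
Corollary~\ref{cor:separation}~(2) gives $|p^{k+1}(S)-\rho|S||\le0.3\rho\omega n<1/(2d)$.
So $\rho|S|$ is the multiple of $1/d$ nearest to $p^{k+1}(S)$, and hence
\[
\big|p^{k+1}(S)-\rho|S|\big|\le\dist(p^{k+1}(S),\ZZ).
\]
As $k\ge1000B\ge2000$ and $\log(1+t)\le\sqrt t$, we have $R_{k+1}/(k+1)\le18B/k+4/\sqrt k\le1/5$.
For an edge $ij$ with $i\in I$, (\ref{eqn:LYq}) then gives $q_j^k\ge e^{-1/5}/\bar p_i^{k+1}\ge1/(2\rho)$.
By Lemma~\ref{lem:P}~(3),
\[
\Big|\sum_{i\in S}(p_i^{k+1}/\rho-1)\Big|\le4F_k(S).
\]

Since $Z^{k+1}$ vanishes outside $I$, both $Z^k$ and $-Z^k$ satisfy (\ref{eqn:hyp}) with all $\lambda_s=4$. Therefore
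\[
\|Z^k\|_\infty\le0.3\,\omega k_0+20n+1=O(B)\qquad(k\ge k_0).
\]
Finally, $p_i^k/\rho\ge0.7$ for $i\in I$, so $|\log(p_i^k/\rho)|\le2|Z_i^k|/k=O(B/k)$. \qed

\section{Iteration bounds for finding Hall blockers}\label{sec:finding}
From now on $x^0=\one$, so that $B=n\Lambda$.
\begin{description}
\item[Algorithm: Sinkhorn \& Sorting]
\item[1:] Compute $x^\ell$ and $p^\ell$ by $\ell$ Sinkhorn iterations.
\item[2:] Sort the rows by increasing $p_i^\ell$ ({\em marginal version}) or by decreasing $x_i^\ell$ ({\em scaling version}), breaking ties arbitrarily.
\item[3:] Output all initial segments of this order.
\end{description}
The marginal version is exactly the second algorithm of~\cite{HHS}.
The first algorithm of~\cite{HHS} returns one segment of the scaling version, selected with the help of $y^\ell$.
We do not use that selection rule.
One pass through the edges computes $|\Gamma(X)|$ for all segments $X$, so the best segment can be picked directly.

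\begin{Thm}\label{thm:main}
There is a constant $C$ such that the following hold for both versions.
\begin{itemize}
\item[(1)] If $\ell\ge Cn^2\Lambda$, the output contains the smallest and the largest maximizer of $|X|-|\Gamma(X)|$.
If $G$ has no perfect matching, these are Hall blockers of maximum violation.
\item[(2)] If $\ell\ge Cn^3\Lambda$, the output contains every extreme Hall blocker.
\item[(3)] More generally, let $b,d\in[n]$.
If $\ell\ge Cbn^2\Lambda$, the output contains the smallest and the largest maximizer of $b|X|-d|\Gamma(X)|$.
\end{itemize}
\end{Thm}
\begin{proof}
Let $C:=100C_0$.
In (3) we may assume that $\rho=b/d$ is in lowest terms.
Sorting by decreasing $x^\ell$ is the same as sorting by increasing $\bar p^\ell$.
For $v=p^\ell$ and for $v=\bar p^\ell$, Corollary~\ref{cor:separation}~(2) shows that
\[
X_{<\rho}=\Big\{i\ \Big|\ v_i<\rho-\frac1{2dn}\Big\},\qquad X_{\le\rho}=\Big\{i\ \Big|\ v_i<\rho+\frac1{2dn}\Big\}.
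\]
Both sets are initial segments, which proves (3).
Statement (1) is the case $b=d=1$.
Statement (2) follows because, by Theorem~\ref{thm:limit}, every nonempty extreme set equals $X_{\le b/d}$ for some $b,d\in[n]$.
\end{proof}

If $G$ has a perfect matching, then $p^*=\one$. Theorem~\ref{thm:rate} therefore gives the following.
\begin{Cor}\label{cor:test}
There is a constant $C$ such that, if $G$ has a perfect matching, $0<\epsilon\le1$, and $\ell\ge Cn^2\Lambda/\epsilon$, then $\|p^\ell-\one\|_\infty<\epsilon/n$.
In particular, $\|p^\ell-\one\|_2^2<1/n$ for $\ell\ge Cn^2\Lambda$.
\end{Cor}
Conversely, $\|p^\ell-\one\|_2^2<1/n$ implies $\|p^\ell-\one\|_1<1$.
Then $|\Gamma(X)|\ge p^\ell(X)>|X|-1$ for all $X$, which is Hall's condition.
Thus the test of~\cite{LSW} is correct after $O(n^2\Lambda)$ iterations.

\begin{Rem}
Consider the Sinkhorn algorithm for positive integer target marginals $r,c$ with common sum $R$.
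Make $r_i$ copies of row $i$ and $c_j$ copies of column $j$, and give each copy of row $i$ the initial scaling $1/r_i$.
For the resulting $R\times R$ matrix we have $B\le2R\Lambda$, and each copy of row $i$ has scaling $x_i^k/r_i$ and marginal $p_i^k/r_i$.
So our upper bounds hold for these quantities with $n$ replaced by $R$.
In particular, $O(R^3\Lambda)$ iterations identify all extreme Hall blockers, where~\cite{HHS} has a bound of order $R^6$ times a logarithm.
\end{Rem}

\section{Optimality of the iteration bounds}\label{sec:lower}
\begin{Thm}\label{thm:lower}
There is an absolute constant $c>0$ with the following property.
For all $n\ge24000$ and $K\ge1$, there are $n\times n$ matrices $A_1,A_2,A_3$ with entries in $\{0,1,K\}$ such that:
\begin{itemize}
\item[(1)] The graph of $A_1$ has no perfect matching, but for $1\le\ell\le cn^2\Lambda$ neither version of the algorithm outputs a Hall blocker.
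\item[(2)] The graph of $A_2$ has a perfect matching, but $\|p^\ell-\one\|_1\ge1$, and hence $\|p^\ell-\one\|_2^2\ge1/n$, for $\ell\le cn^2\Lambda$.
\item[(3)] For $A_3$ and $1\le\ell\le cn^3\Lambda$, both versions miss an extreme Hall blocker.
\end{itemize}
\end{Thm}

All three matrices contain a tree in which the scaling of one row becomes exponentially small relative to the others.
In $A_3$, an edge at this row recovers only at rate $O(1/n^2)$ per iteration, and until it recovers the marginals stay in the wrong order.
Plateaus of this kind, for widely spread entries, are described by Wang~\cite{Wang3}.

\subsection{A weighted tree}
Put
\[
t:=600,\quad L:=\lfloor n/(4t)\rfloor\ge10,\quad m:=tL,\quad\mu:=\log(2K),\quad\sigma_s:=\frac{m+s}{m+s+1}.
\]
Then $\Lambda/3\le\mu\le\Lambda$. Also put $k_1:=\lceil32L^2\mu\rceil\le33L^2\mu$.

Define an $(m+1)\times m$ matrix $H$ as follows.
Its columns are the pairs $(\alpha,j)\in[t]\times[L]$.
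Its rows are the same pairs and one further row $o$, and we read $(\alpha,0)$ as $o$.
Column $(\alpha,j)$ has entry $K$ in row $(\alpha,j-1)$, entry $1$ in row $(\alpha,j)$, and zeros elsewhere.
Thus $H$ is a weighted vertex-edge incidence matrix of a tree with center $o$ and $t$ legs of length $L$.

For $s\ge0$, let $Q_s$ be the matrix with the support of $H$ and unit column sums whose column $(\alpha,j)$ has entry $(L-j+1)/(m+s+1)$ in row $(\alpha,j-1)$.
Row $o$ of $Q_s$ has sum $m/(m+s+1)$, and every other row has sum $\sigma_s$.

\begin{Lem}\label{lem:tree}
The Sinkhorn algorithm for $H$ satisfies:
\begin{itemize}
\item[(1)] $\xi_o^k\le-k\log\sigma_0-\mu L/4$ for $k\ge k_1$.
\item[(2)] $\max_ip_i^k>1+1/m$ for $k<\mu L^2/128$.
\end{itemize}
\end{Lem}
\begin{proof}
Put $\eta_i^k:=\xi_i^k+k\log\sigma_0$ and $D_k:=\frac1{m+1}\sum_i\log(\sigma_0/p_i^k)$.
Then $D_k$ is the KL-divergence between the uniform distribution and $p^k/m$.
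It is nonincreasing by Lemma~\ref{lem:monotone}~(1), and Pinsker's inequality gives
\begin{equation}\label{eqn:Pinsker}
\|p^k-\sigma_0\one\|_1\le m\sqrt{2D_k}.
\end{equation}

We bound $\sum_kD_k$ by the usual potential argument~\cite{AWR,LSW}.
Let $\Phi_k:=-\sum_j\log y_j^k-\sigma_0\sum_i\xi_i^k$.
All rows of $Q_0$ have sum $\sigma_0$, so $\Phi_k=-\sum_{i,j}(Q_0)_{ij}(\xi_i^k+\log y_j^k)\ge0$ by (\ref{eqn:edge}).
Also $\Phi_0=m\log(K+1)\le m\mu$.
Since $\sum_jq_j^k=m+1$, we have $\sum_j\log q_j^k\le-m\log\sigma_0$, and so
\[
\Phi_{k+1}-\Phi_k=\sum_j\log q_j^k+\sigma_0\sum_i\log p_i^k\le-mD_k .
\]
Consequently,
\begin{equation}\label{eqn:mean}
kD_k\le\sum_{s<k}D_s=\frac1{m+1}\sum_i\eta_i^k\le\mu .
\end{equation}

Next we claim that
\begin{equation}\label{eqn:slope}
\|p^k-\sigma_0\one\|_1\le t/4\quad\Longrightarrow\quad\eta^k_{(\alpha,j)}\ge\eta^k_{(\alpha,j-1)}+\mu\ \mbox{ for all }\alpha,j .
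\end{equation}
Let $f$ be the entry of $N^k$ in row $(\alpha,j-1)$ and column $(\alpha,j)$.
All legs behave identically, so each carries $\ell_1$-error at most $1/4$. Hence
\[
f=\sum_{j'=j}^L(1-p^k_{(\alpha,j')})\le\frac L{m+1}+\frac14\le\frac13 .
\]
Thus $Kx^k_{(\alpha,j-1)}/x^k_{(\alpha,j)}=f/(1-f)\le1/2$, which is the claim.

(1). For $k\ge k_1$, the hypothesis of (\ref{eqn:slope}) holds by (\ref{eqn:Pinsker}) and (\ref{eqn:mean}).
So the mean of $\eta^k$ is at least $\eta_o^k+\mu tL(L+1)/(2(m+1))\ge\eta_o^k+\mu L/2$.
By (\ref{eqn:mean}), $\eta_o^k\le\mu-\mu L/2\le-\mu L/4$.

(2). Suppose $\max_ip_i^k\le1+1/m$.
Then $\|p^k-\sigma_0\one\|_1=2\sum_i(p_i^k-\sigma_0)_+\le6$, so (\ref{eqn:slope}) applies.
Pairing row $(\alpha,j)$ with row $(\alpha,L+1-j)$ gives
\[
\|\eta^k\|_1\ge t\mu(L^2-1)/4\ge(m+1)\mu(L-1)/4 .
\]
On the other hand, $-\eta_i^k=\sum_{s<k}\log(p_i^s/\sigma_0)\le\sum_{s<k}(p_i^s/\sigma_0-1)_+$.
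By (\ref{eqn:Pinsker}), (\ref{eqn:mean}), and the Cauchy--Schwarz inequality,
\begin{align*}
\|\eta^k\|_1&=\sum_i\eta_i^k+2\sum_i(-\eta_i^k)_+\\
&\le(m+1)\Big(\mu+\sum_{s<k}\sqrt{2D_s}\Big)\le(m+1)\big(\mu+\sqrt{2k\mu}\big).
\end{align*}
Hence $\sqrt{2k\mu}\ge\mu(L-5)/4\ge\mu L/8$, that is, $k\ge\mu L^2/128$.
\end{proof}

Let $E_{a,b}$ be the $a\times b$ all-one matrix. Its iterates are $p_i^k=b/a$ and $x_i^k=(a/b)^k$.
Let $H*E_{a,b}$ be obtained from the block diagonal matrix $H\oplus E_{a,b}$ by placing an entry $1$ in row $o$ and one column $j_0$ of $E_{a,b}$.

\begin{Lem}\label{lem:link}
Suppose that $k\ge k_1$ and $k\log(b/(a\sigma_0))\le\mu L/4$.
Then the Sinkhorn algorithm for $H*E_{a,b}$ satisfies $x_o^k\le(a/b)^k$ and $N^k_{oj_0}\le1/a$.
Each row of $E_{a,b}$ has marginal $(b-N^k_{oj_0})/a$.
\end{Lem}
\begin{proof}
Let $\hat x^s,\hat y^s$ be the iterates for $H\oplus E_{a,b}$.
We claim that $x^s\le\hat x^s$ on the rows of $H$ and $x^s\ge\hat x^s$ on the rows of $E_{a,b}$, for all $s$.
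If this holds for $s$, then $y^s\ge\hat y^s$ on the columns of $H$ and $y^s\le\hat y^s$ on those of $E_{a,b}$, and the claim follows for $s+1$.
The extra entry only lowers $y_{j_0}^s$ and $x_o^{s+1}$, which agrees with these inequalities.

Lemma~\ref{lem:tree}~(1) now gives $x_o^k\le\sigma_0^{-k}e^{-\mu L/4}\le(a/b)^k$.
Each of the $a$ rows of $E_{a,b}$ has $x_i^k\ge(a/b)^k$, so $N^k_{oj_0}\le1/a$.
The last statement holds because these rows are identical.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
The diagonal blocks of a block diagonal matrix evolve independently, so we may apply Lemma~\ref{lem:monotone} to each block.
Note that $L,m=\Theta(n)$ and $\mu=\Theta(\Lambda)$.

(1). Let $a:=n-m-1\ge m$ and $A_1:=H\oplus E_{a,a+1}$.
A proper subset $X$ of the vertices of a tree meets at least $|X|$ edges.
A nonempty set $X$ of rows of $E_{a,a+1}$ has at least $|X|+1$ neighbors.
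So the only Hall blocker is the set of all rows of $H$.

For $\ell<\mu L^2/128$, Lemma~\ref{lem:tree}~(2) gives a row of $H$ with marginal greater than $1+1/a$.
This row comes after the rows of $E_{a,a+1}$, so the marginal version fails.
For $k_1\le k\le2k_1$, we have $2k/m\le0.22\,\mu L$. By Lemma~\ref{lem:tree}~(1),
\[
\xi_o^k\le\frac km-\frac{\mu L}4<-\frac km\le k\log\frac a{a+1}.
\]
By Lemma~\ref{lem:monotone}~(2), for each $\ell\in[2k_1]$ some row of $H$ has $x_i^\ell<(a/(a+1))^\ell$.
So the scaling version fails too.

(2). With the same $a$, let $A_2:=H*E_{a,a+1}$.
A perfect matching is obtained by matching row $(\alpha,j)$ to column $(\alpha,j)$, row $o$ to $j_0$, and the remaining rows within $E_{a,a+1}$.
Lemma~\ref{lem:link} applies at $k=k_1$, since $2k_1/m\le\mu L/4$.
So $f:=N^{k_1}_{oj_0}\le1/a$.
The $m+1$ rows of $H$ have total marginal $m+f$, and the other $a$ rows have total marginal $a+1-f$.
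Hence $\|p^{k_1}-\one\|_1\ge2-2f\ge1$.
By Lemma~\ref{lem:monotone}~(1), the same holds for all $\ell\le k_1$.

(3). Let $a':=n-3m-10\ge1$ and
\[
A_3:=(H*E_{m+5,m+4})\oplus E_{m+4,m+3}\oplus E_{a',a'+3}.
\]
Let $X$ be the set of rows of the first block. We check that $X$ is extreme.
Place $Q_2$ on $H$, place $2/(m+3)$ at position $oj_0$, and spread the remaining mass of each column of $E_{m+5,m+4}$ evenly over its $m+5$ rows so that the column sums to $1$.
The result is supported on the first block, and all its row sums equal $\sigma_2$.
Hence $|\Gamma(Y)|\ge\sigma_2|Y|$ for $Y\subseteq X$, with equality for $Y=X$.
For $Y$ disjoint from $X$, we have $|\Gamma(Y)|\ge\sigma_3|Y|$.
So $X$ is the unique maximizer of $\rho|Y|-|\Gamma(Y)|$ for $\sigma_2<\rho<\sigma_3$, and $p^*$ equals $\sigma_2$ on $X$.

Put $k_2:=\lfloor\mu Lm^2/16\rfloor\ge2k_1$.
Since $\log(\sigma_4/\sigma_0)\le4/m^2$, Lemma~\ref{lem:link} applies for $k_1\le k\le k_2$. It gives
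\[
\min_{i\in X}x_i^k\le\sigma_4^{-k}<\sigma_3^{-k},\qquad\max_{i\in X}p_i^k\ge\sigma_4-\frac1{(m+5)^2}>\sigma_3 .
\]
By Lemma~\ref{lem:monotone}, we get $\min_{i\in X}x_i^\ell<\sigma_3^{-\ell}$ and $\max_{i\in X}p_i^\ell>\sigma_3$ for all $\ell\in[k_2]$.
The rows of $E_{m+4,m+3}$ lie outside $X$ and have $x_i^\ell=\sigma_3^{-\ell}$ and $p_i^\ell=\sigma_3$.
In both orders they precede some row of $X$.
Thus $X$ is not an initial segment for any $\ell\in[k_2]$, and $k_2=\Theta(n^3\Lambda)$. \qed

\begin{Rem}
For $A_3$ and $k=k_2$, the error in Theorem~\ref{thm:rate} is at least $\log(\sigma_3/\sigma_2)=\Omega(n\Lambda/k)$.
So the factor $n\Lambda$ in (\ref{eqn:intro}) is optimal for all large $n$ and all $K$.
The order $1/k$ is known to be optimal even for a fixed matrix~\cite{Soules}.
\end{Rem}

\end{document}
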